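# Unbounded Acoustic Superradiance from a Draining Bose–Einstein Condensate Vortex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sound scattered by a draining vortex can be amplified. At constant density the computed gain stays below 100%, and numerical work on a condensate vortex indicates that a depleted core raises its maximum. We treat the problem analytically, in the hydrodynamic approximation and with a perfectly absorbing horizon. At constant density we prove that 100% is a strict and optimal ceiling. For a general smooth density profile we obtain the first correction to the gain at fast rotation. It shows that the constant density approximation underestimates the maximum gain in this regime for every azimuthal number, and that the core of a singly quantized vortex breaks the ceiling. Our main result is that self-consistent vortices obey no ceiling at all. For Thomas–Fermi vortices, and for Gross–Pitaevskii vortices of sufficiently large winding number, the gain of a mode $m\ge2$ diverges at a nonzero critical drain rate. In the Thomas–Fermi case, arbitrarily large gains occur on flows that have no growing mode.

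## 1 Introduction

Sound in an irrotational barotropic flow propagates like a scalar field in a curved space-time [1]. A draining vortex has a horizon and an ergoregion [2], and it amplifies co-rotating waves of low frequency [3], as has been observed in water [4]. The effect is measured by the gain $Z=|\mathcal R|^2-1$, where $\mathcal R$ is the reflection amplitude.

At constant density the gain has been computed numerically [5–7]. Choy et al. [6] found that it never rises above 100% and asked whether the existence of such a maximum is generic (see also the review [8]). Non-constant profiles were studied in [9, 10]. Demirkaya, Dereli and Güven [11] used the profile of a singly quantized condensate vortex. For one circulation and one horizon radius, they found numerically a larger maximum gain than at constant density.

Resonances and instabilities are known when the horizon is absent [12–15], or when it is replaced by a partially reflecting boundary [16–18]. An absorbing drain is expected to stabilize the vortex [18].

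In this paper we keep the wave equation and the absorbing horizon of [11], and ask how large the gain can be. Sections 2 and 3 set up the problem. Section 4 proves the 100% ceiling at constant density (Theorem 1). Section 5 derives a local criterion for exceeding it and proves the comparison of [11] at fast rotation (Theorem 2). Section 6 shows that the gain of self-consistent vortices is unbounded (Theorem 3), which answers the question of [6] in the negative. No numerical computation is used.

## 2 The vortex state of an unbound condensate

Let $\xi$ be the healing length and $R=r/\xi$. A Gross–Pitaevskii (GP) vortex of winding number $\ell\ge1$ is $\sqrt{\rho_\infty}\,\chi_\ell(R)e^{i\ell\theta}$, where

$$\chi_{RR}+\frac{\chi_R}{R}-\frac{\ell^2}{R^2}\chi+\chi-\chi^3=0,\qquad \chi(0)=0,\quad\chi(\infty)=1. \tag{2.1}$$

The positive solution is unique and increasing. It is analytic at $R=0$, with a zero of order $\ell$, and at infinity $1-\chi=O(R^{-2})$ and $\chi_R=O(R^{-3})$ [19]. For $\ell=1$, Ref. [11] also uses the approximation

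$$\chi^2=R^2/(R^2+2). \tag{2.2}$$

We need two bounds on $\chi_\ell$. For $0<L<R$,

$$1-\frac{\ell^2}{(R-L)^2}-\frac{\pi^2}{L^2}\;\le\;\chi(R)^2\;\le\;1-\frac{\ell^2}{(R+L)^2}+\frac{4}{\chi(R)L^2}.$$

The first is Sturm's comparison theorem on $[R-L,R]$, applied to the positive solution $u=\sqrt R\chi$ of $u_{RR}+[1-(\ell^2-\frac14)R^{-2}-\chi^2]u=0$.

For the second, suppose $\kappa=\chi(R)^2-1+\ell^2/(R+L)^2>0$. Then $(t\chi_t)_t\ge\kappa\chi(R)t$ on $[R,R+L]$, and two integrations give $1\ge\kappa\chi(R)L^2/4$.

The choices $L=R/2$ and $L=\sqrt\ell$ yield

$$1-\chi_\ell(R)^2\le\frac{4(\ell^2+\pi^2)}{R^2},\qquad \lim_{\ell\to\infty}\chi_\ell(\ell t)^2=1-t^{-2}\ \text{ uniformly for }t\ge t_0>1. \tag{2.3}$$

### 2.1 The draining flow

We set the bulk density, the bulk speed of sound and the horizon radius $r_h$ equal to one. Then $c^2=\rho$, and the continuity equation gives

$$\vec v=-\frac{A}{\rho r}\hat r+\frac Br\hat\theta,\qquad A=\rho_h^{3/2},\qquad f\equiv1-\frac{v_r^2}{c^2}=1-\frac{\rho_h^3}{r^2\rho^3}. \tag{2.4}$$

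The subscript $h$ denotes the value at $r=1$, and $B\ge0$. All profiles considered are continuous and nondecreasing on $[1,\infty)$ and $C^1$ on $(1,\infty)$. For some constant $C_0$ they satisfy

$$C_0^{-1}(1-r^{-2})\le\rho\le1,\qquad 1-\rho\le C_0r^{-2}. \tag{2.5}$$

A quantized circulation corresponds to $B=\sqrt2\,\delta$, where $\delta=\ell\xi/r_h$. We consider three such families.

**(a) The Thomas–Fermi vortex:** $\rho=1-\delta^2/r^2$, with $0\le\delta\le1$.

**(b) The freely draining Thomas–Fermi vortex:** $\rho$ is the root in $[\rho_h,1)$ of Bernoulli's equation,

$$\rho+\frac{2\delta^2+\rho_h^3/\rho^2}{2r^2}=1,\qquad\rho_h=\tfrac23(1-\delta^2),\qquad0\le\delta\le1.$$

Here $dr/d\rho$ has the sign of $2-3\rho_h+\rho_h^3(3\rho-2)/\rho^3$, which is positive on $(\rho_h,1)$. The root is therefore unique and increasing in $r$. Also $\rho\ge1-r^{-2}$, because $\rho_h^3/\rho^2\le\rho_h$.

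**(c) The GP vortex:** $\rho=\chi_\ell(\ell r/\delta)^2$, with $\rho=1$ at $\delta=0$.

Family (c) with $\ell=1$ is the model of [11]. For atoms of mass $M$, family (c) solves the GP equation exactly in the external potential $-Mv_r^2/2$. Family (a) does so when quantum pressure is neglected. Both have a smooth horizon when $\rho_h>0$.

Family (b) needs no external potential. It is also the shallow-water profile of [10], and it has a square-root singularity at the horizon (see [20]).

In each family $\rho$ depends continuously on $\delta$ in the uniform norm, and the drain rate $A/B$ decreases as $\delta$ grows. At $\delta=1$, families (a) and (b) become the same undrained vortex, with $\rho=1-r^{-2}$ and $f=1$.

## 3 The Klein–Gordon equation

In the hydrodynamic approximation, phase fluctuations obey

$$\partial_t(D_t\Phi_1)+\nabla\cdot(\vec v\,D_t\Phi_1)-\nabla\cdot(\rho\nabla\Phi_1)=0,\qquad D_t=\partial_t+\vec v\cdot\nabla.$$

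Put $\beta=mB$, $K=\omega r-\beta/r$ and $s=\ln r$, and let a prime denote $d/ds$. The substitution

$$\Phi_1=\psi\,\exp\Big(im\theta-i\omega t-i\int\frac{v_rK}{\rho f}\,ds\Big)$$

gives

$$\psi'=\frac{\Pi}{\rho f},\qquad\Pi'=\Big(m^2\rho-\frac{K^2}{f}\Big)\psi. \tag{3.1}$$

The Wronskian $[\psi_1,\psi_2]=\psi_1\Pi_2-\psi_2\Pi_1$ is constant. For real $\omega$, so is the flux $F[\psi]=\operatorname{Im}(\bar\psi\Pi)$. We take $m\ge1$ and $\operatorname{Im}\omega\ge0$. Negative $m$ follows by complex conjugation.

### 3.1 Solutions at the event horizon and at infinity

Let $\Theta=\int_{\ln2}^sK\,ds/(cf)$ and write $\psi=\varphi e^{-i\Theta}$, $\Pi=(\eta-icK\varphi)e^{-i\Theta}$. The ingoing solution $\psi_{\rm in}$ is defined by $\varphi\to1$ and $\eta\to0$ as $s\to0$. For a smooth horizon this is the solution for which $\Phi_1$ is regular. Equation (3.1) becomes

$$\varphi=1+\int_0^s\frac{\eta}{c^2f}\,d\tilde s,\qquad\eta=\int_0^se^{2i(\Theta(s)-\Theta(\tilde s))}\big[m^2\rho+i(cK)'\big]\varphi\,d\tilde s. \tag{3.2}$$

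The exponential has modulus at most one, $c$ is monotone, and $f\ge\max(1-c_h/c,\,1-e^{-2s})$. Hence, for bounded $s$, $\omega$ and $B$,

$$|\eta|\le C(c-c_h+cs)\sup_{[0,s]}|\varphi|\le C\,cf\sup_{[0,s]}|\varphi|.$$

By (2.5), $1/c\le Cs^{-1/2}$. The Volterra series therefore converges to the unique solution, and

$$|\varphi-1|\le C\sqrt s,\qquad|\eta|\le C\,cf. \tag{3.3}$$

This includes the undrained case $c_h=0$, where it selects the bounded solution.

Now let $\omega$ and $B$ converge, and let $\rho$ converge uniformly with $C_0$ fixed. The coefficients of (3.1) converge locally uniformly on $s>0$. By (3.3), every subsequence of the solutions has a further subsequence converging to a solution that again obeys (3.3). Uniqueness then shows that $\psi_{\rm in}$ is continuous in $(\omega,B,\rho)$.

At infinity we compare with

$$b_1=\frac{i\pi(\omega/2)^m}{(m-1)!}H^{(1)}_m(\omega r),\qquad b_2=\frac{m!}{(\omega/2)^m}J_m(\omega r).$$

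These equal $r^{\mp m}$ at $\omega=0$, and $b_1b_2'-b_2b_1'=2m$. With $d=1+|\omega|r$, they satisfy $|b_i|+|b_i'|/d\le Cg_i$, where

$$g_1=r^{-m}d^{\,m-1/2}e^{-r\operatorname{Im}\omega},\qquad g_2=1/(d\,g_1).$$

For $r\ge2$, the two coefficients of (3.1) differ from those of Bessel's equation by $O(r^{-2})$ and $O(|\omega|+r^{-2})$ respectively. The ratio $g_1/g_2$ is decreasing. In the norm $(|\psi|+|\Pi|/d)/g_1$, variation of constants from infinity thus gives a Volterra kernel bounded by

$$C\big[d\,r^{-2}+(|\omega|+r^{-2})/d\big]\le C/r.$$

This bound is integrable in $s$, uniformly for bounded $\omega$. We obtain a solution $\psi_{\rm out}\sim b_1$ with

$$|\psi_{\rm out}|+|\Pi_{\rm out}|/d\le Cg_1\qquad(r\ge2). \tag{3.4}$$

By dominated convergence it is continuous in all parameters, including at $\omega=0$. Consequently

$$D(\omega)=[\psi_{\rm in},\psi_{\rm out}]$$

*is analytic for $\operatorname{Im}\omega>0$ and jointly continuous in $(\omega,B,\rho)$ for $\operatorname{Im}\omega\ge0$.*

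### 3.2 The gain and the growing modes

For real $\omega$, the flux of $\psi_{\rm in}$ is $F_{\rm in}=c_h(\beta-\omega)$. The flux $F_{\rm out}$ has the sign of $\omega$ and vanishes at $\omega=0$. For $\omega>0$, writing $\psi_{\rm in}\propto\bar\psi_{\rm out}+\mathcal R\psi_{\rm out}$ gives

$$Z=|\mathcal R|^2-1=\frac{4F_{\rm in}F_{\rm out}}{|D|^2}. \tag{3.5}$$

The superradiant band is $0<\omega<\beta$. A growing mode is a zero of $D$ with $\operatorname{Im}\omega>0$. The zeros have three properties.

**(P1) Growing modes satisfy $|\omega-\beta|<\beta$.** This is an analogue of Howard's semicircle theorem [21]. Put $\varpi=\omega-\beta$. Integrate $(\bar\psi\Pi)'$ over $(\epsilon,\infty)$, multiply by $\bar\varpi$ and take the imaginary part:

$$-\operatorname{Im}\omega\int_\epsilon^\infty\Big[\frac{|\Pi|^2}{\rho f}+m^2\rho|\psi|^2+\big(|\varpi|^2-\beta^2(1-r^{-2})^2\big)\frac{r^2|\psi|^2}{f}\Big]ds=\big(c_h|\varpi|^2+o(1)\big)|\psi(\epsilon)|^2.$$

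Since $\psi(\epsilon)$ stays bounded as $\epsilon\to0$, this is impossible if $|\varpi|\ge\beta$. The same identity excludes growing modes with $m=0$.

**(P2) If $c_h>0$ and $B>0$, real zeros lie in $0<\omega<\beta$. If $c_h=0$, the only possible real zero is $\omega=0$.** Indeed, at a real zero $F_{\rm in}$ is a positive multiple of $F_{\rm out}$.

**(P3) If $B=0$, there are no zeros with $\operatorname{Im}\omega\ge0$.** The two preceding arguments leave only $\omega=0$. There (3.2) has a positive kernel, so $\psi_{\rm in}\ge1$ does not decay.

## 4 Superradiance at constant density

Let $\rho=1$, $0<\omega<\beta$ and $\mu=(\beta-\omega)/2$. We continue the outgoing wave around the singular points of the radial equation, in the spirit of the monodromy method [22]. With $z=r^2$, Eq. (3.1) reads

$$\Pi=2(z-1)\psi_z,\qquad\Pi_z=\frac1{2z}\Big[m^2-\frac{(\omega z-\beta)^2}{z-1}\Big]\psi.$$

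The flux is constant on each of $(-\infty,0)$, $(0,1)$ and $(1,\infty)$. There is a solution $E\sim(\omega r)^{-1/2}e^{i\omega r}$, with this behavior throughout $0\le\arg z\le\pi$ [23, Ch. 7]. Its flux on $(1,\infty)$ is one.

Near $z=1$, write $E=\alpha_+E_++\alpha_-E_-$ with $E_\pm\sim(z-1)^{\pm i\mu}$. The solution $E_+$ is ingoing, so (3.5) gives $2\mu|\alpha_-|^2=1/Z$ and $2\mu|\alpha_+|^2=1+1/Z$. Passing above $z=1$ multiplies $|E_\pm|$ by $e^{\mp\pi\mu}$. The flux on $(0,1)$ is therefore

$$(1+1/Z)e^{-2\pi\mu}-e^{2\pi\mu}/Z.$$

On $(-\infty,0)$, $E$ is the decaying solution of a real equation, so it has constant phase and zero flux. At $z=0$ the exponents are $0$ and $1$. Thus $E$ is continuous there, and $\Pi=\frac12(m^2+\beta^2)E(0)\ln z$ plus a continuous function. It follows that the flux on $(0,1)$ also equals $-\frac\pi2(m^2+\beta^2)|E(0)|^2$. Comparing the two expressions,

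$$Z=\frac{1-e^{-4\pi\mu}}{\Gamma+e^{-4\pi\mu}},\qquad\Gamma=\frac\pi2(m^2+\beta^2)e^{-2\pi\mu}|E(0)|^2. \tag{4.1}$$

To bound $\Gamma$, put $r=iy$ and define

$$\sigma=\omega y+(\beta-\omega)\arctan y,\qquad u=e^{-\pi\mu}\sqrt{\omega y+\beta/y}\;|E|,$$

$$h=\frac1{y\sigma_y},\qquad n=\frac{y^2}{1+y^2},\qquad p=\frac{\omega y^2}{\omega y^2+\beta}.$$

Then $u\sim e^{-\sigma}$ at infinity and $u_{\sigma\sigma}=(1+q)u$. Here $q=\Lambda_\sigma+\Lambda^2+m^2h^2n$, with $\Lambda=\partial_\sigma\ln\sqrt{\omega y+\beta/y}=h(p-\frac12)$. Using $yh_y=h(2n-1-2p)$ and $yp_y=2p(1-p)$, we find

$$q=h^2\Big[\tfrac34+(m^2-1)n+p(1+2n-3p)\Big]. \tag{4.2}$$

Since $\omega<\beta$, we have $p\le n<1$. Also $\sigma$ is concave in $y$, so $h\ge1/\sigma$. Hence $q\ge q_0\equiv3/(4\sigma^2)$.

The decaying solution for $q_0$ is $u_0=\sqrt{2\sigma/\pi}\,K_1(\sigma)$. The ratio $\vartheta=u/u_0$ obeys

$$\vartheta(\sigma)=1+\int_\sigma^\infty(q-q_0)\,\vartheta\,u_0^2\Big(\int_\sigma^{\tilde\sigma}u_0^{-2}\Big)d\tilde\sigma.$$

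The kernel is nonnegative, so $\vartheta\ge1$. As $y\to0$ we have $\sigma\sim\beta y$ and $u_0^2\sim2/(\pi\sigma)$. Moreover $u_0^2\int_0^\sigma u_0^{-2}=\sigma I_1K_1$. Therefore

$$\Gamma=\Big(1+\frac{m^2}{\beta^2}\Big)\vartheta(0)^2,\qquad\vartheta(0)\ge1+\int_0^\infty(q-q_0)\,\sigma I_1(\sigma)K_1(\sigma)\,d\sigma. \tag{4.3}$$

We have proved the following.

**Theorem 1.** *At constant density, for all $m\ge1$, $B>0$ and $0<\omega<mB$,*

$$Z\le\frac{1-e^{-2\pi(mB-\omega)}}{1+B^{-2}+e^{-2\pi(mB-\omega)}}<1.$$

Equation (5.7) below shows that the constant $1$ is optimal.

## 5 Superradiance with a density profile

In this section $\rho$ is smooth on $[1,\infty)$, $\rho_h>0$, and $a=\rho'/\rho$, $a'$ and $a''$ are bounded. This holds for family (a) with $\delta<1$ and for (2.2). By (2.1) and the quoted asymptotics, it also holds for family (c).

Define the tortoise coordinate by $dr_*=dr/(cf)$, and let a dot denote $d/dr_*$. The function $H=\sqrt{rc}\,\psi$ satisfies

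$$\ddot H+\big[(\omega-\beta/r^2)^2-V\big]H=0,\qquad V=\frac{\rho f}{r^2}\Big[m^2+\frac{3a^2+4a-4+4a'}{16}f+\frac{2+a}4f'\Big]. \tag{5.1}$$

### 5.1 Fast rotation

Fix $\nu=\omega/\beta\in(0,1)$. The function $k=\nu-r^{-2}$ vanishes at the corotation radius $r_0=\nu^{-1/2}$. We make the Liouville transformation [23]

$$\tfrac12\zeta^2=\int_{r=r_0}^{r}k\,dr_*,\qquad\operatorname{sgn}\zeta=\operatorname{sgn}k,\qquad Y=\dot\zeta^{1/2}H.$$

With braces denoting the Schwarzian derivative, it gives

$$Y_{\zeta\zeta}+(\beta^2\zeta^2-W)Y=0,\qquad W=\big(V+\tfrac12\{\zeta,r_*\}\big)/\dot\zeta^2.$$

The function $W$ is smooth and independent of $\beta$. Its size is measured by

$$N=\sup_{|\zeta|\le1}(|W|+|W_\zeta|)+\int_{|\zeta|>1}\Big(\frac{|W|}{|\zeta|}+\frac{|W_\zeta|}{\zeta^2}\Big)d\zeta.$$

For $|\zeta|>1$,

$$W=\frac3{4\zeta^2}+\frac{\zeta^2}{k^2}\Big(V+\frac{\ddot k}{2k}-\frac{3\dot k^2}{4k^2}\Big)=\frac3{4\zeta^2}+\zeta^2\frac{\rho f}{r^2}\,b,$$

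where $b$ and $b'$ are bounded. Since $\zeta\,d\zeta=k\,dr_*$, the integral in $N$ is at most

$$C\Big[1+\int_0^\infty\Big(\frac cr+\frac{c^2}{r^2}\Big)ds\Big]<\infty. \tag{5.2}$$

Set $t=\sqrt\beta\,\zeta$ and $U=W/\beta$, so that $Y_{tt}+(t^2-U)Y=0$. For $U=0$, the outgoing and ingoing solutions of unit flux are $e_+=y_1+e^{3\pi i/4}y_2$ and $e_-=y_1+e^{\pi i/4}y_2$, where

$$y_1=\sqrt{\pi|t|/2}\,J_{-1/4}(t^2/2),\qquad y_2=\operatorname{sgn}(t)\sqrt{\pi|t|/2}\,J_{1/4}(t^2/2).$$

The Wronskian of $e_-$ and $e_+$ is $-2$, and $|e_\pm|^2\le C/(1+|t|)$. The Volterra series for the exact solutions $Y_\pm$ is therefore controlled by

$$\epsilon=\int\frac{|U|\,dt}{1+|t|}\le\frac{CN\ln\beta}{\beta}.$$

Integrating the derivative of the Wronskian of $e_-$ and $Y_+$ shows that the Wronskian of $Y_-$ and $Y_+$ is

$$-2-\int Ue_-Y_+\,dt=-2-\int Ue_-e_+\,dt+O(\epsilon^2).$$

For small $\epsilon$, Eq. (3.5) then gives

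$$Z=1-\int U\mathcal K\,dt+O(\epsilon^2),\qquad\mathcal K=\operatorname{Re}(e_-e_+)=y_1^2-y_2^2.$$

The total integral of $\mathcal K$ follows from the Weber–Schafheitlin formula

$$\int_0^\infty x^{-\tau}J_\alpha^2\,dx=\frac{\Gamma(\tau)\,\Gamma(\alpha+\frac{1-\tau}2)}{2^\tau\,\Gamma(\frac{1+\tau}2)^2\,\Gamma(\alpha+\frac{1+\tau}2)},$$

where $\Gamma(\cdot)$ is Euler's function. Subtracting the cases $\alpha=\mp\frac14$ and letting $\tau\to0$ gives $\int\mathcal K\,dt=\pi\cot(\pi/4)=\pi$.

For large $t$ we have $\mathcal K=\sqrt2\cos(t^2)/t+O(t^{-3})$, so $|\int_t^\infty\mathcal K|\le C/(1+t^2)$ for $t\ge0$. Integration by parts on each half-line now gives

$$Z=1-\frac{\pi W(0)}\beta+O\big(N\beta^{-3/2}+N^2\beta^{-2}\ln^2\beta\big), \tag{5.3}$$

with an absolute implied constant, provided $N\beta^{-1}\ln\beta$ is small.

It remains to find $W(0)$. Taylor expansion at $r_0$ gives $\dot\zeta^2=\dot k=2cf/r^3$ and

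$$\{\zeta,r_*\}=\frac14\frac{d^2\ln\dot k}{dr_*^2}=\frac{\rho f}{4r^2}\Big[\frac{(a-2)(a-6)+2a'}4f+(a-4)f'+f''\Big].$$

From (2.4), $f'=(1-f)(2+3a)$. Combining these with (5.1), we obtain $W(0)=\frac12r_0c(r_0)S_m(r_0)$, where

$$S_m=m^2+f\Big(\frac18+\frac{7a^2}{32}+\frac{5a'}{16}\Big)-(1-f)\Big(\frac12+\frac{3a}4-\frac{3a'}8\Big). \tag{5.4}$$

Thus, locally uniformly in $\nu\in(0,1)$,

$$Z=1-\frac{\pi\,r_0c(r_0)S_m(r_0)}{2mB}+O(B^{-3/2}). \tag{5.5}$$

### 5.2 The singly quantized core

For the profile (2.2), $a=2(1-\rho)$ and $a'=-4\rho(1-\rho)\ge-1$. Then

$$S_m=f\Big(m^2+\frac18+\frac{7a^2}{32}+\frac{5a'}{16}\Big)+(1-f)\Big(m^2-2+\frac32\rho^2\Big).$$

The first bracket is positive, and the second increases with $r$. If $m=1$ and $\rho_h^2<2/3$, then $S_m<0$ near the horizon. Otherwise $S_m>0$ for all $r>1$. The condition $\rho_h^2<2/3$ means $r_h^2<(4+2\sqrt6)\xi^2$, which includes the choice $r_h=\xi$ of [11].

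The ceiling is also broken when the circulation is held at one quantum. Take $\chi=\chi_1$ or (2.2), and slow the drain so that $\varepsilon=r_h/\xi\to0$, with $B=\sqrt2/\varepsilon$.

Equation (3.1) is invariant under $\rho\to\rho/\rho_h$, $\Pi\to\Pi/\rho_h$, $(\omega,\beta)\to(\omega,\beta)/c_h$. After this rescaling:

- $\beta$ is of order $\varepsilon^{-2}$;
- $\rho\to r^2$ smoothly on compact sets, and $a,a',a''$ are uniformly bounded;
- $c/r\le C\min(1,1/(\varepsilon r))$.

Hence (5.2) gives $N=O(\ln(1/\varepsilon))$, and (5.3) applies. In the limit $a=2$ and $1-f=\nu^4$ at $r_0$, so $S_1(r_0)\to2-3\nu^4$. For $m=1$ we find

$$Z=1+\frac{\pi\chi_R(0)}{2\sqrt2}\,\frac{3\nu^4-2}{\nu}\,\varepsilon^2+o(\varepsilon^2). \tag{5.6}$$

### 5.3 The maximum gain

Let $Z_{\max}$ be the supremum of $Z$ over the superradiant band. At constant density,

$$r_0S_m(r_0)=(m^2+\tfrac18)r_0-\frac5{8r_0},$$

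whose infimum $m^2-\frac12$ is approached as $r_0\to1$.

The ends of the band are controlled by Section 4. By (4.2), $\beta(q-q_0)\,d\sigma=\Delta_\nu(y)\,dy$, where $\Delta_\nu\ge0$ is independent of $\beta$ and continuous in $\nu\in[0,1]$. At the two ends,

$$\Delta_0\ge m^2-\tfrac14,\qquad\Delta_1=\frac{m^2-1}{1+y^2}+\frac1{(1+y^2)^2},$$

with integrals $\infty$ and $\frac\pi2(m^2-\frac12)$. Also $2\sigma I_1K_1\to1$ at fixed $y$ as $\beta\to\infty$.

Now use $Z\le1/\Gamma$, Eq. (4.3) and Fatou's lemma. They give $\liminf\beta(1-Z)\ge\frac\pi2(m^2-\frac12)$ along any sequence with $\beta\to\infty$ and $\nu\to0$ or $1$. Interior limits of $\nu$ are covered by (5.5). Therefore

$$Z^{\rm const}_{\max}=1-\frac{\pi(m^2-\frac12)}{2mB}+o(B^{-1}). \tag{5.7}$$

Suppose next that $\rho_h<1$ and $a'\le0$ at the horizon. Then (5.4) gives $c_hS_m(1)<m^2-\frac12$. For $r_0$ close to $1$ and $B$ large, the gain (5.5) thus exceeds (5.7). We collect these results.

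**Theorem 2.** *For every profile considered in this section, the gain at fast rotation is given by (5.4)–(5.5). Moreover:*

1. *Suppose $\rho_h<1$ and $a'\le0$ at the horizon, as holds for (2.2) at any horizon radius. For each $m\ge1$ and all sufficiently large $B$, the maximum gain exceeds that at constant density with the same $r_h$ and $B$.*
2. *For the profile (2.2), there is a ratio $\omega/(mB)$ at which $Z>1$ for all large $B$ if and only if $m=1$ and $r_h^2<(4+2\sqrt6)\xi^2$.*
3. *For the singly quantized GP vortex, with $m=1$ and fixed $(2/3)^{1/4}<\omega/B<1$, the gain exceeds 100% for every sufficiently slow nonzero drain.*

## 6 The spectral analysis of superradiance

We now follow the zeros of $D$ as the drain is slowed at fixed circulation.

### 6.1 The undrained limit

Let $\rho=1-r^{-2}$, $f=1$, $B=\sqrt2$ and $m\ge2$. We need a zero of $D$ with $\operatorname{Im}\omega>0$. The mechanism is Friedman's negative-energy argument [12], and such modes have been found numerically in related vortex models [14, 15]. We give a proof for the present case.

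Define

$$\mathcal L(\omega)u=-(\rho u')'+(m^2\rho-K^2)u,\qquad\mathcal E[u]=\int_0^\infty\big[\rho|u'|^2+m^2(\rho-2r^{-2})|u|^2\big]ds.$$

Direct integration gives $\mathcal E[1/r]=(1-m^2)/4<0$. Since $\rho=O(s)$, a logarithmic cutoff at $s=0$ and an ordinary cutoff at infinity change this value arbitrarily little. We can therefore choose $u_*\in C_c^\infty(0,\infty)$ and $0<\tau<\beta$ with

$$\mathcal E[u_*]+\tau^2\int r^2|u_*|^2ds<0. \tag{6.1}$$

Suppose that $D$ has no zero with $\operatorname{Im}\omega>0$. By (P2), it can then vanish only at $\omega=0$. Put $g=\mathcal L(i\tau)u_*$ and

$$u_\omega=-\frac1D\Big(\psi_{\rm out}\int_0^s\psi_{\rm in}g+\psi_{\rm in}\int_s^\infty\psi_{\rm out}g\Big),\qquad G(\omega)=\omega\int\bar g\,u_\omega\,ds.$$

Then $\mathcal L(\omega)u_\omega=g$ and $u_{i\tau}=u_*$. The function $G$ is analytic for $\operatorname{Im}\omega>0$ and continuous up to the real axis away from $0$. Integration by parts gives

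$$\operatorname{Im}G=\operatorname{Im}\omega\,\Big(\mathcal E[u_\omega]+|\omega|^2\int r^2|u_\omega|^2ds\Big)\qquad(\operatorname{Im}\omega>0). \tag{6.2}$$

This is nonnegative on the arc $|\omega|=\beta$. For real $\omega\neq0$, the same integration gives $\operatorname{Im}G=\omega F[u_\omega]\big|_{s=\infty}\ge0$.

We claim that $G$ is bounded near $0$. This is clear if $D(0)\ne0$. Otherwise let $\psi_0$ be $\psi_{\rm out}$ at $\omega=0$. It is real, and $\psi_{\rm in}=\kappa\psi_0$ at $\omega=0$ for some $\kappa\ne0$. Any solution $\psi$ of frequency $\omega$ satisfies

$$[\psi_0,\psi]'=(2\omega\beta-\omega^2r^2)\psi_0\psi.$$

Integrate this from $0$ for $\psi_{\rm in}$ and from $\infty$ for $\psi_{\rm out}$. The boundary terms vanish by (3.3) and (3.4). The bound $r^2|\psi_0\psi_{\rm out}|\le Cr^{3/2-m}$ is integrable in $s$ because $m\ge2$. At a point where $\psi_0\ne0$, insert the two results in the identity

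$$\psi_0D=\psi_{\rm in}[\psi_0,\psi_{\rm out}]-\psi_{\rm out}[\psi_0,\psi_{\rm in}].$$

This yields $D=-2\kappa\beta\omega\int\psi_0^2\,ds+o(\omega)$, which proves the claim.

Thus $\operatorname{Im}G$ is bounded and harmonic in the upper half-disc $|\omega|<\beta$, and it is nonnegative on the boundary except possibly at one point. By the extended minimum principle it is nonnegative inside. But (6.1) and (6.2) give $\operatorname{Im}G(i\tau)<0$. This contradiction shows that $D$ has a zero with $\operatorname{Im}\omega>0$.

### 6.2 The critical drain rate

By the continuity established in Section 3.1 and Hurwitz's theorem, this zero persists in families (a) and (b) for all $\delta<1$ close enough to $1$. Fix such a value $\bar\delta$. By (2.3), the profile (c) at $\bar\delta$ converges uniformly to the profile (a) as $\ell\to\infty$, with a common constant $C_0$. So family (c) also has a growing mode at $\bar\delta$ for all large $\ell$.

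In any of the three families, consider the set of $\delta\in[0,\bar\delta]$ for which $D$ has a zero with $\operatorname{Im}\omega\ge0$. Throughout this interval $c_h>0$. By (P1) and (P2) the zeros stay in a compact region, so the set is closed. It contains $\bar\delta$, and by (P3) it does not contain $0$. Let $\delta_m>0$ be its least element.

At $\delta_m$, no zero can have $\operatorname{Im}\omega>0$, since it would persist for smaller $\delta$. There is therefore a real zero $\omega_m$, and by (P2) it lies strictly inside the superradiant band. The numerator of (3.5) is positive there. Hence $Z(\omega_m)\to\infty$ as $\delta\uparrow\delta_m$.

For every $m\ge1$, this argument also shows that the first zero to appear, if one appears, is real and occurs at a positive $\delta$.

### 6.3 High azimuthal numbers

For family (a), we finally show that modes of large $m$ have no zeros for $0\le\delta\le\delta_2$. By Section 6.2 it suffices to exclude real zeros in $0<\omega<\beta$.

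With $w=r^{-2}$, write (5.1) as $\ddot H+QH=0$, where

$$Q=m^2Q_0-V_1,\qquad Q_0=\Big(\frac\omega m-Bw\Big)^2-w\rho f,\qquad w\rho f=w-\delta^2w^2-\frac{\rho_h^3w^2}{(1-\delta^2w)^2}.$$

The remainder $V_1$ is independent of $m$ and $\omega$. It is smooth for $(w,\delta)\in[0,1]\times[0,\delta_2]$ and vanishes at $w=0$ and $w=1$. Since $\partial_w^2Q_0\ge2(1-\delta_2^2)^3$, the function $Q$ is convex in $w$ for large $m$.

At each point of the compact set $0\le\delta\le\delta_2$, $0\le\omega/m\le B$, the function $Q_0$ is negative somewhere in $(0,1)$. Take $w=\omega/\beta$ inside the band, and $w$ near $0$ or $1$ at its ends. By compactness, there is a $\kappa>0$ such that for all large $m$ the function $Q$ has exactly two zeros $x_1<x_2$ in $r_*$, and

$$\int_{x_1}^{x_2}|Q|\,dr_*\ge\kappa m^2.$$

By convexity, $Q$ decreases before $x_1$ and increases after $x_2$.

At a real zero of $D$, one solution $H$ of flux $F>0$ is both ingoing and outgoing. The quantity $|\dot H|^2+Q|H|^2$ has derivative $\dot Q|H|^2$. It tends to $2(\beta-\omega)F$ at the horizon and to $2\omega F$ at infinity. Hence

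$$|\dot H(x_1)\dot H(x_2)|\le2F\sqrt{\omega(\beta-\omega)}\le\beta F.$$

Let $X$ be the real solution with $X(x_1)=1$ and $\dot X(x_1)=0$. Then $X\ge1$ on $[x_1,x_2]$, so $\dot X(x_2)\ge\kappa m^2$. Expanding $H$ in the real fundamental solutions at $x_1$ gives

$$\operatorname{Im}\big(\overline{\dot H(x_1)}\,\dot H(x_2)\big)=-F\dot X(x_2).$$

It follows that $\kappa m^2\le\beta\le\sqrt2\,m$, which fails for large $m$.

Only finitely many $m\ge1$ can therefore acquire a zero for $\delta\le\delta_2$. Let $\delta_c>0$ be the first value at which any of them does. This completes the proof of our main result.

**Theorem 3.** *Let $m\ge2$. Consider family (a), family (b), or family (c) with $\ell$ sufficiently large (depending on $m$).*

1. *There is a $\delta_m\in(0,1)$, corresponding to a nonzero drain rate, and a frequency $\omega_m$ strictly inside the superradiant band, such that*
$$\lim_{\delta\uparrow\delta_m}|\mathcal R(\omega_m)|^2=\infty.$$
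2. *There is no growing mode of azimuthal number $m$ for $\delta\le\delta_m$. There is one at some slower nonzero drain rate, although the horizon absorbs perfectly.*
3. *In family (a) there is a $\delta_c\in(0,1)$ such that the flows with $\delta\le\delta_c$ have no growing mode of any azimuthal number, while their largest gain tends to infinity as $\delta\uparrow\delta_c$.*

## 7 Discussion

The 100% ceiling seen numerically in [6] holds exactly at constant density, but it is not a general property of draining vortices. The profile of [11] already exceeds it, through the terms in $a$ and $a'$ in (5.4). For the vortices of Theorem 3, the constant density approximation underestimates the maximum gain by an arbitrarily large factor. In contrast to [16–18], no reflectivity is imposed at the inner boundary. The reflection that produces the resonance comes from the background flow itself.

All statements concern the linear hydrodynamic equation. Quantum pressure matters for the fluctuations when $r_h\lesssim\xi$, so (5.6) is a statement about the model of [11] and not a prediction of the full Bogoliubov theory. In Theorem 3, at fixed $\delta$, the horizon radius $\ell\xi/\delta$ is much larger than $\xi$ when $\ell$ is large. Theorem 2 is asymptotic and does not evaluate the gain at the particular parameters simulated in [11]. Theorem 3 proves that the critical drain rates exist but does not give their values, which may be small. Computing them, and following the divergence once dispersion is included, are natural next steps.
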